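\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vx}{\bm{x}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Listing Constant-Depth Factors of Constant-Depth Circuits\\ without Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar, Ramanathan, Saptharishi and Volk showed that a constant-depth circuit over
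$\Q$ can be turned, in deterministic subexponential time, into a list of small
circuits with divisions that includes every irreducible factor having a small
constant-depth circuit. We give a short proof of their theorem.

The proof describes a factor as the smallest polynomial that cancels the poles of
the \emph{logarithmic derivative} of the input at one suitable point. This is a
linear condition whose coefficients come directly from the input, and a
Gram--Schmidt computation solves it. No root is ever computed, so there is no
Newton iteration, Hensel lifting or field extension, and the input need not be
monic or square-free.
\end{abstract}

\section{Introduction}

Kaltofen \cite{Kal89} showed that polynomials given by algebraic circuits can be
factored in randomized time polynomial in their size and degree. For general
circuits, removing the randomness is equivalent to derandomizing polynomial
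identity testing (PIT) \cite{SV10,KSS15}. The reduction to PIT in \cite{KSS15}
creates identity tests for determinants even when the input is very simple. So
when Limaye, Srinivasan and Tavenas \cite{LST21} obtained subexponential PIT for
constant-depth circuits, a factoring algorithm did not follow automatically.

Factors of constant degree were handled first \cite{KRS24,DST24}. Kumar,
Ramanathan, Saptharishi and Volk \cite{KRSV24} then showed how to compute a list
that contains all irreducible factors with small constant-depth circuits,
possibly among spurious entries. As noted in \cite{BKRSS25}, the constant-depth
resultants of Andrews and Wigderson \cite{AW24} give another proof of this result.

Three later papers prove stronger theorems, with no spurious entries. The first
\cite{BKRSS25} shows that a particular hitting set generator preserves
irreducibility. The second \cite{BKRRSS25} simplifies that analysis by proving
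that constant-depth circuits are closed under factoring. The third
\cite{BKRRSS26} simplifies the algorithm further and needs only whitebox PIT.

All of these routes to the theorem of \cite{KRSV24} follow one plan. They make the
input monic, remove multiplicities, find a point where roots are simple, lift
those roots to power series, and reassemble factors from the series. In this paper
we go from the input to the factor by a single linear system.

\subsection{Our Results}

We give a new proof of the following statement.

\begin{theorem}[{\cite[Theorem 1.1]{KRSV24}}]\label{thm:main}
Fix $\varepsilon>0$ and $\Delta_1,\Delta_2\in\N$. Suppose we are given a parameter
$m$ and a $(\Sigma\Pi)^{(\Delta_1)}$-circuit $C$ over $\Q$, of size $s$ and
bit-complexity $t$, computing a nonzero polynomial $f$ of degree $D$. Then a list
$L$ of circuits over $\Q$ with division gates can be computed deterministically
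such that:
\begin{enumerate}
\item the circuits in $L$ have size $\poly(s,m,D)$ and bit-complexity
$\poly(s,m,D,t)$;
\item each irreducible factor of $f$ that has a $(\Sigma\Pi)^{(\Delta_2)}$-circuit
of size $m$ is computed by a member of $L$.
\end{enumerate}
The running time, and hence the length of $L$, is at most
$(smDt)^{O((smDt)^{\varepsilon})}$.
\end{theorem}

As in \cite{KRSV24}, irreducible factors are taken up to nonzero rational
multiples, and the remaining members of $L$ may be spurious or may divide by zero.
Apart from textbook algebra, the proof uses two results that \cite{KRSV24} also
uses: hitting sets for constant-depth circuits, and factoring in $\Q[y]$. It does
not use the structural theorems of \cite{AW24,BKRRSS25}.

\paragraph{Field dependence.}
Besides those two results, we need two properties of $\Q$. It has characteristic
zero, and a sum of squares vanishes only if every term does.

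\subsection{Open Problems}

\begin{itemize}
\item Our argument does not prune the list. The direct way to do so would test
Gram determinants for zeroness. Does complete factorization, as in
\cite{BKRSS25,BKRRSS25,BKRRSS26}, also have a proof without lifting?
\item The hitting set has to hit only two polynomials per factor
(Lemma~\ref{lem:isolate}). Can these be hit faster when the input and the factor
are sparse?
\end{itemize}

\subsection*{Organization}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims}
states the results we cite. The whole proof is in Sections~\ref{sec:poles}
and~\ref{sec:list}.

\section{Proof Overview}\label{sec:overview}

Let $g$ be the factor we want, and write $f=g^eh$ with $g\nmid h$.

\medskip\noindent
\textbf{Isolating the factor:}
A hitting set supplies a line $\vb+y\va$ on which $g$ has a zero that is not a
zero of $h$. This zero may have any multiplicity. We refer to it by its minimal
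polynomial $p(y)$, which is one of the irreducible factors of $f(\vb+y\va)$.

\medskip\noindent
\textbf{Cancelling poles:}
Restrict $f,g,h$ to the plane through this line and a symbolic point $\vx$. This
gives polynomials $F,G,H$ in two variables $y,z$, with the line at $z=0$. Expand
\[
\frac{\partial_yF}{F}=e\,\frac{\partial_yG}{G}+\frac{\partial_yH}{H}
\]
in powers of $z$, so that each coefficient is a rational function of $y$. Only $G$
contributes poles at $p$, and multiplying by $G$ cancels them, whatever $e$ is.
Conversely, a polynomial of degree at most $D$ that cancels the poles of the first
$4D^2$ coefficients must be a multiple of $G$.

\medskip\noindent
\textbf{Solving the linear system:}
Cancelling poles is a linear condition that depends only on $F$ and $p$. We run
Gram--Schmidt on the monomials in $y,z$, in increasing order, and the first linear
dependency is $G$. We do not know at which step it occurs, so we output a circuit
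for every step.

\paragraph{Differences with earlier work:}
Several ingredients are borrowed. The isolation step uses Forbes' divisibility
test \cite{For15}, which rests on Strassen's elimination of divisions
\cite{Str73} and also underlies the pseudo-resultant of \cite{KRSV24}. We apply it
to powers of $f$ and $g$, since we have no need for a simple root. Proving
uniqueness by bounding the degree of a resultant is classical \cite{Kal85}, and
symbolic planes appear in \cite{KSS15}. A Gram matrix is used in \cite{KRSV24} for
the same purpose as here, namely to avoid choosing pivots.

Logarithmic derivatives are also familiar in factoring. They are used to lift all
roots at once in \cite{DSS22}, and to group lifted roots into factors in
\cite{BLSSW04,Lec06,BKRRSS26}. In the latter method the unknowns are weights on
roots that have already been computed. In Lemma~\ref{lem:poles} the unknowns are
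the coefficients of the factor itself. This change removes the lifting and,
with it, the preprocessing that lifting requires.

\section{Notations and preliminaries}\label{sec:prelims}

\begin{itemize}
\item We write $\vx=(x_1,\dots,x_n)$ for the variables of $C$, and
$\K=\Q(\vx)$. We may assume $n\le s$, $s\ge2$ and $D\ge1$.
\item A $(\Sigma\Pi)^{(\Delta)}$-circuit has $\Delta$ alternating pairs of sum and
product layers. Size is the number of edges, and bit-complexity is the length of
the description. (If the bits of the constants are charged to the size, then
$t\le\poly(s)$ and the two bounds in item 1 of Theorem~\ref{thm:main} coincide.)
\item A circuit with divisions \emph{computes} an element of $\K$ if evaluating it
in $\K$ never divides by zero and yields that element.
\item $\Hom_{\le d}(W)$ is the sum of the terms of $W$ of degree at most $d$.
\item A set $\cH\subseteq\Q^n$ is a \emph{hitting set} for a class of polynomials
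if no nonzero member of the class vanishes on all of $\cH$.
\end{itemize}

\begin{theorem}[{\cite[Corollary 6]{LST21}, via \cite[Section 7]{CKS19}}]
\label{thm:hit}
Fix $\Delta\in\N$ and $\delta>0$. Given $n\le S$, one can deterministically
compute, in time $S^{O(S^\delta)}$, a hitting set for the $n$-variate circuits over
$\Q$ of depth $\Delta$ and size $S$. Its points have bit-complexity
$\poly(S)$.\footnote{The test in these papers is blackbox. The coordinates of its
query points are values of an iterated matrix product on a grid of small integers.
The form stated here follows by padding to $S$ variables.}
\end{theorem}

\begin{theorem}[\cite{LLL82}]\label{thm:lll}
A nonzero polynomial in $\Q[y]$ can be factored into irreducibles in deterministic
time polynomial in its degree and bit-complexity.
\end{theorem}

\begin{fact}[{\cite[Chapter 6]{GG13}}]\label{fact:res}
Let $\mathcal R$ be a unique factorization domain, and let $G,V\in\mathcal R[y]$
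be nonzero and coprime, with $\deg_yG\ge1$. Then their resultant, the determinant
of their Sylvester matrix, is a nonzero element of $\mathcal R$ of the form
$AG+BV$ with $A,B\in\mathcal R[y]$.
\end{fact}

\section{Poles of the logarithmic derivative}\label{sec:poles}

Throughout, $g$ is an irreducible factor of $f$, and $f=g^eh$ with $g\nmid h$.

\begin{definition}[Isolating triple]
Let $\va,\vb\in\Q^n$ with $f(\vb)\ne0$, and let $p\in\Q[y]$ be monic and
irreducible. The triple $(\va,\vb,p)$ \emph{isolates} $g$ if $p$ divides
$g(\vb+y\va)$ and does not divide $h(\vb+y\va)$.
\end{definition}

Given $\va,\vb$ with $f(\vb)\neq0$, put
\[
F(y,z)=f\bigl(\vb+y\va+z(\vx-\vb)\bigr),\qquad F_0(y)=F(y,0)=f(\vb+y\va),
\]
and define $G,G_0$ from $g$ and $H,H_0$ from $h$ in the same way. We view $F,G,H$
as elements of $\K[y,z]$, where they have degree at most $D$. Note that $F=G^eH$,
$G(0,1)=g(\vx)$ and $G(0,0)=g(\vb)\ne0$. Since $z$ divides $F_0-F$, we have
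\begin{equation}\label{eq:inverse}
\frac1F=\sum_{i\ge0}\frac{(F_0-F)^i}{F_0^{\,i+1}}\qquad\text{in }\K(y)[[z]],
\end{equation}
and likewise for $G$ and $H$.

Let $k=4D^2$. Call a series in $\K(y)[[z]]$ \emph{regular at $p$} if its
coefficients of $z^0,\dots,z^{k-1}$ can be written with denominators coprime to
$p$. The regular series form a ring that contains $\K[y,z]$.

\begin{lemma}[Cancelling poles]\label{lem:poles}
Suppose $(\va,\vb,p)$ isolates $g$, and let $U\in\K[y,z]$ have degree at most $D$.
Then $U\cdot\partial_yF/F$ is regular at $p$ if and only if $G$ divides $U$ in
$\K[y,z]$.
\end{lemma}

\begin{proof}
Since $H_0$ is coprime to $p$, the expansion \eqref{eq:inverse} shows that $1/H$
is regular. As $\partial_yF/F=e\,\partial_yG/G+\partial_yH/H$, the series
$U\partial_yF/F$ is regular exactly when $U\partial_yG/G$ is. This is certainly
the case if $G\mid U$.

For the converse, we first check that $G$ is irreducible in $\Q[\vx,y,z]$. The
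substitution $\vx\mapsto\vb+y\va+z(\vx-\vb)$ is an automorphism of
$\Q[\vx,y,z,z^{-1}]$, so $G$, like $g$, is irreducible in that ring. Hence in any
factorization of $G$ in $\Q[\vx,y,z]$, one factor is a constant times a power of
$z$. But $z\nmid G$, because $G_0\ne0$.

Now suppose that $G\nmid U$ and that $U\partial_yG/G$ is regular. Scaling $U$ by an
element of $\K$, we may assume $U\in\Q[\vx,y,z]$. Since $p\mid G_0$, we have
$\deg_yG\ge1$, and so $G\nmid\partial_yG$. Thus $G$ is coprime to
$U\partial_yG$. By Fact~\ref{fact:res}, their resultant with respect to $y$ is a
nonzero polynomial
\[
R=AG+B\,U\partial_yG\ \in\ \Q[\vx,z].
\]
The Sylvester matrix has fewer than $2D$ rows of $z$-degree at most $D$, and at
most $D$ further rows of $z$-degree less than $2D$. So the lowest term of $R$ in
$z$ is $\gamma z^j$ with $0\ne\gamma\in\K$ and $j<k$.

The series $R/G=A+B\cdot U\partial_yG/G$ is regular. However, its coefficient of
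$z^j$ is $\gamma/G_0$, and $p\mid G_0$. This is a contradiction.
\end{proof}

\subsection{Finding an isolating triple}

\begin{lemma}\label{lem:isolate}
There are constants $\Delta,c\in\N$, depending only on $\Delta_1,\Delta_2$, for
which the following holds. Let $\cH$ be a hitting set for circuits of depth
$\Delta$ and size $(smD)^c$. If $g$ has a $(\Sigma\Pi)^{(\Delta_2)}$-circuit of
size $m$, then some triple $(\va,\vb,p)$ with $\va,\vb\in\cH$ isolates $g$.
\end{lemma}

\begin{proof}
Choose $\vb\in\cH$ with $f(\vb)\ne0$, and rescale $g$ so that $g(\vb)=1$. Put
\[
u=f(\vb+\vx)^D,\qquad v=g(\vb+\vx)^{eD+1},\qquad
W=u\sum_{i=0}^{D^2}(1-v)^i,\qquad T=\Hom_{\le D^2}(W).
\]
Since $v(\bm0)=1$, the polynomial $T$ is the Taylor expansion of $u/v$ up to degree
$D^2$. The quotient $u/v=h(\vb+\vx)^D/g(\vb+\vx)$ is not a polynomial, so
$u-vT\ne0$.

We have $\deg W\le3D^4$. Interpolating in $\tau$ therefore writes $T$ as a linear
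combination of the polynomials $W(\tau\vx)$ for $\tau=0,\dots,3D^4$. Hence $u-vT$
has a circuit of constant depth and size $\poly(s,m,D)$. Take $\Delta$ and $c$
large enough to cover this circuit and $C$. Then there is $\va\in\cH$ with
$u(\va)\ne v(\va)T(\va)$.

If $u(y\va)/v(y\va)$ were a polynomial in $y$, it would have degree at most $D^2$
and so would equal its Taylor expansion $T(y\va)$. Setting $y=1$ would contradict
the choice of $\va$. Hence $g(\vb+y\va)$ does not divide $h(\vb+y\va)^D$. Its
irreducible factors have multiplicity at most $D$, so one of them does not divide
$h(\vb+y\va)$. Take this factor as $p$.
\end{proof}

\section{Generating a list of candidate factors}\label{sec:list}

We now write the condition of Lemma~\ref{lem:poles} as a linear system. Given
$(\va,\vb,p)$ with $f(\vb)\neq0$, let $P$ be the largest power of $p$ that divides
$F_0^k$, and let
\[
E=\partial_yF\cdot\sum_{i=0}^{k-1}F_0^{\,k-1-i}(F_0-F)^i .
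\]
For $U\in\K[y,z]$, let $\lambda(U)\in\K^{k\deg P}$ be the vector of coefficients of
the remainder of $UE$ modulo $z^k$ and $P(y)$. The map $\lambda$ is $\K$-linear. By
\eqref{eq:inverse} we have $\partial_yF/F\equiv E/F_0^k\pmod{z^k}$, and $F_0^k/P$
is coprime to $p$. Therefore
\begin{equation}\label{eq:linear}
\lambda(U)=\bm0\iff U\cdot\partial_yF/F\text{ is regular at }p.
\end{equation}

Let $\ip{U}{U'}$ be the dot product of $\lambda(U)$ and $\lambda(U')$. List the
monomials in $y,z$ of degree at most $D$ as $\mu_1<\dots<\mu_N$, ordered first by
total degree and then by $z$-degree. The Gram--Schmidt recurrence is
\begin{equation}\label{eq:gs}
U_j=\mu_j-\sum_{i<j}\frac{\ip{\mu_j}{U_i}}{\ip{U_i}{U_i}}\,U_i .
\end{equation}
The algorithm writes this computation down as a circuit in $\vx$. It does not
evaluate the circuit, and it does not check that the denominators are nonzero.

\medskip
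\begin{algorithm}[H]
\caption{Listing candidate factors}\label{alg:list}
\KwIn{The circuit $C$ for $f$, the degree $D$ and the parameter $m$.}
\KwOut{A list $L$ of circuits with division gates.}
Compute the hitting set $\cH$ of Lemma~\ref{lem:isolate}, and set $L=\emptyset$.\\
\ForEach{$\va,\vb\in\cH$ with $f(\vb)\ne0$}{
  \ForEach{monic irreducible factor $p$ of $f(\vb+y\va)$, and each $j\le N$}{
    Add to $L$ the circuit that computes $U_1,\dots,U_j$ by \eqref{eq:gs} and
    outputs $U_j(0,1)/U_j(0,0)$.
  }
}
\Return{$L$}
\end{algorithm}

\subsection{Proof of correctness of Algorithm~\ref{alg:list}}

\begin{lemma}\label{lem:gs}
Suppose $(\va,\vb,p)$ isolates $g$, and let $\mu_r$ be the leading monomial of
$G\in\K[y,z]$. Then the circuit built for $(\va,\vb,p)$ and $j=r$ computes
$g(\vx)/g(\vb)$.
\end{lemma}

\begin{proof}
A sum of squares in $\Q(\vx)$ is zero only if every term is zero, as one sees by
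evaluating at rational points. Together with \eqref{eq:linear} and
Lemma~\ref{lem:poles}, this gives, for $\deg U\le D$,
\[
\ip UU=0\iff\lambda(U)=\bm0\iff G\mid U .
\]
By induction, $U_i$ has leading monomial $\mu_i$. If $i<r$, then $U_i$ is not a
multiple of $G$, and so $\ip{U_i}{U_i}\ne0$. Thus $U_1,\dots,U_r$ are computed
without dividing by zero. They are pairwise orthogonal and have the same span as
$\mu_1,\dots,\mu_r$.

Write $G=\sum_{i\le r}c_iU_i$ with $c_i\in\K$. Since $\lambda(G)=\bm0$, for each
$i<r$ we get $0=\ip{G}{U_i}=c_i\ip{U_i}{U_i}$, and hence $c_i=0$. So $G=c_rU_r$.
In particular $U_r(0,0)\ne0$, and the output is
$G(0,1)/G(0,0)=g(\vx)/g(\vb)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $g$ be as in item 2. By Lemma~\ref{lem:isolate}, some triple with
$\va,\vb\in\cH$ isolates $g$. Its $p$ divides $f(\vb+y\va)$, so the algorithm tries
this triple. By Lemma~\ref{lem:gs}, the list contains a circuit for $g$. It remains
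to bound the costs.

Obtain $\cH$ from Theorem~\ref{thm:hit} with $S=(smD)^c$ and
$\delta=\varepsilon/c$. This takes time $(smD)^{O((smD)^\varepsilon)}$, and the
points have $\poly(s,m,D)$ bits. Since $C$ has constant depth, it can be evaluated
in time polynomial in $t$ and the length of its input. So for each pair
$\va,\vb$, interpolation and Theorem~\ref{thm:lll} yield $F_0$, its factors $p$
and the powers $P$ in time $\poly(s,m,D,t)$.

Each output circuit stores polynomials in $y,z$ by their coefficients. It gets
those of $F$ by interpolation from $(D+1)^2$ copies of $C$, one for each
$(y,z)\in\{0,\dots,D\}^2$. It then forms $E$, forms the vectors $\lambda(\mu_i)$ by
long division by the monic polynomial $P$, and runs \eqref{eq:gs}. All degrees and
dimensions are $\poly(D)$, so the circuit has size $\poly(s,D)$. Its constants are
those of $C$, the coordinates of $\va$ and $\vb$, the interpolation weights, the
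coefficients of $P$, and small integers. Hence it has bit-complexity
$\poly(s,m,D,t)$ and can be written down within the same time bound.

There are at most $|\cH|^2DN$ circuits, where $N=\binom{D+2}{2}$. The total running
time is therefore $(smD)^{O((smD)^\varepsilon)}\cdot\poly(t)$, which is within the
stated bound. \qed

\end{document}
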